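\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Low-distortion $\ell_p$ Subspace Embeddings in Input-sparsity Time\\
via a Leave-one-out Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Meng and Mahoney showed that multiplying the coordinates of a vector by
independent $p$-stable variables, and then hashing them into $\poly(d)$ buckets,
embeds any fixed $d$-dimensional subspace of $\ell_p$, $p\in[1,2)$, with
distortion $\poly(d)$. We give a short, self-contained proof of this theorem.
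It treats all $p$ at once, needs no $\epsilon$-net, and uses no concentration
inequality other than Markov's. The main step is a leave-one-out comparison
with the $\ell_2$ leverage scores of the randomly rescaled matrix, which sum to
$d$. The proof also gives better bounds for the same embedding. The number of
buckets drops from $\bigO(d^5\log^5 d)$ to $\bigO(d^2)$, and the contraction
drops from $\bigO((d\log d)^{2/p})$ to $\bigO(d)$; both are optimal for this
construction. The dilation remains $\bigO((d\log d)^{1/p})$.
\end{abstract}

\section{Introduction}
\label{sxn:intro}

Many fast algorithms for $\ell_p$ regression begin by replacing a tall matrix
$A\in\R^{n\times d}$ with a short matrix $\Pi A$. The random matrix
$\Pi\in\R^{s\times n}$ is drawn without looking at $A$, and with constant
probability it should satisfy
\[
  \frac{1}{\kappa_1}\|Ax\|_p\le\|\Pi Ax\|_p\le\kappa_2\|Ax\|_p,
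  \quad\forall x\in\R^d.
\]
We call $\kappa_1$ the \emph{contraction}, $\kappa_2$ the \emph{dilation}, and
their product the \emph{distortion}. The aim is to keep $s$ and the distortion
polynomial in $d$ while computing $\Pi A$ in time proportional to $\nnz(A)$,
the number of nonzero entries of $A$.

Sohler and Woodruff~\cite{SW11} obtained polynomial distortion for $p=1$ from a
dense Cauchy matrix, and Clarkson and Woodruff~\cite{CW13} reached
$\bigO(\nnz(A))$ time for $p=2$ by hashing with random signs. Meng and
Mahoney~\cite[Theorems~2 and~4]{MM13} replaced the signs by $p$-stable
variables. Their main theorem states that, for $p\in[1,2)$, this gives
\begin{equation}
  \label{eq:mm}
  s=\bigO(d^5\log^5d),\qquad
  \kappa_1=\bigO((d\log d)^{2/p}),\qquad
  \kappa_2=\bigO((d\log d)^{1/p}).
\end{equation}
Most of the work goes into $\kappa_1$. The proof for $p=1$ divides the
coordinates by $\ell_1$ leverage and the vectors by where their mass lies. It
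then controls five events, using perfect hashing, Bernstein's inequality, two
Cauchy tail bounds, and an $\epsilon$-net. The case $p>1$ needs in addition a
stochastic comparison of stable, Cauchy, and Gaussian variables.

Later authors lowered the distortion by changing the matrix. Woodruff and
Zhang~\cite{WZ13} use reciprocals of exponential variables. Their contraction
proof, which is the closest precedent for ours, removes the hashing by an
$\ell_2$ subspace embedding and then takes a union bound over a net. That union
bound needs an exponentially small lower tail for each fixed vector, which
stable variables do not provide. Wang and Woodruff~\cite{WW22} reach nearly
optimal distortion by truncating the stable variables or by allowing a second
nonzero entry per column; their analysis again divides coordinates and vectors
into heavy and light classes.

In this paper, we keep the matrix of~\cite{MM13} and simplify the proof. Write
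$\Pi=SD$, where $D$ is the diagonal stable matrix and $S$ is the hashing matrix.
Our results are as follows.
\begin{itemize}
\item For $D$ alone, we show that $\|Ax\|_p\le\bigO(d)\|DAx\|_2$ for all $x$
  (Theorem~\ref{thm:diag} in Section~\ref{sxn:l2}). This is the new step. We
  bound the $i$-th coordinate of all vectors at once by a quantity that does
  not depend on the $i$-th stable variable, and we charge that quantity to the
  $i$-th leverage score of $DA$. The idea is adapted from the expectation
  argument of Cohen et al.~\cite{CLMMPS15} for uniform row sampling.
\item For $\Pi=SD$, we prove~\eqref{eq:mm} in a stronger form: $s=\bigO(d^2)$
  suffices, and $\kappa_1=\bigO(d)$ (Theorem~\ref{thm:main} in
  Section~\ref{sxn:lp}). Stable variables are symmetric, so they already carry
  the random signs that make $S$ an $\ell_2$ embedding. The contraction bound
  is therefore a composition of two embeddings, and collisions enter it only
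  through one second-moment calculation.
\end{itemize}
Apart from the existence of stable distributions, everything needed for these
results is proved in the appendix.

\medskip
\noindent\textbf{Remark.}
Our dilation bound follows the known route of~\cite{SW11,MM13,WY23}. For
$1<p<2$, the argument in~\cite{MM13} uses a stronger conditioning property than
an Auerbach basis provides. This was noticed in~\cite{WW22}; see the account of
Woodruff and Yasuda~\cite{WY23}, who repaired it by replacing the basis with a
slightly larger spanning set. We use the same repair, with the spanning set of
Bhaskara, Mahabadi, and Vakilian~\cite{BMV23}.

\section{Background}
\label{sxn:background}

Throughout, $A\in\R^{n\times d}$ has full column rank, $p\in[1,2]$, and
logarithms are natural. For a matrix, $\|\cdot\|_F$ is the Frobenius norm and
$|\cdot|_p$ is the entrywise $\ell_p$ norm. We write $\simeq$ for equality in
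distribution. The \emph{hashing matrix} $S\in\R^{s\times n}$ has $i$-th column
$e_{h(i)}$, where $h(1),\dots,h(n)$ are independent and uniform in
$\{1,\dots,s\}$.

\paragraph{Leverage scores.}
Let the columns of $Q\in\R^{n\times d}$ be an orthonormal basis of a subspace
$W$, and let $q_i^T$ be the $i$-th row of $Q$. The \emph{leverage scores} of $W$
are $\ell_i=\|q_i\|_2^2$. Since $\|Q\|_F^2=d$, and by Cauchy--Schwarz,
\begin{equation}
  \label{eq:lev}
  \sum_i\ell_i=d,\qquad w_i^2\le\ell_i\|w\|_2^2,\quad\forall w\in W.
\end{equation}

\paragraph{Conditioning.}
Spanning sets of the following kind, called volumetric spanners, were introduced
by Hazan, Karnin, and Meka~\cite{HKM13}. The proof by determinant maximization,
which we give in Appendix~\ref{sxn:pf-span}, follows~\cite{BMV23}, which builds
on~\cite{MSTX19}.

\begin{lemma}[Well-conditioned Spanning Set (from \cite{BMV23})]
  \label{lem:span}
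  There is a matrix $U\in\R^{n\times(2d-1)}$, with columns of $\ell_p$ norm at
  most $1$, such that every vector $Ax$ equals $Uz$ for some $z$ with
  $\|z\|_2\le\|Ax\|_p$.
\end{lemma}

\paragraph{Stable distributions.}
Let $\D_p$ be the distribution with characteristic function $e^{-|t|^p}$. It is
symmetric, and $\D_1$ is the standard Cauchy distribution. If
$X,X_1,\dots,X_n\sim\D_p$ are independent, then multiplying characteristic
functions gives $\sum_ia_iX_i\simeq\|a\|_pX$. We need three elementary
estimates, all read off from one integral in Appendix~\ref{sxn:pf-stable}.

\begin{lemma}[Inequalities for $p$-stable Distributions]
  \label{lem:stable}
  Let $X\sim\D_p$. Then
  \begin{enumerate}
  \item[(a)] $\E\big[t^2X^2/(1+t^2X^2)\big]\ge t^p/5$ for $0\le t\le1$;
  \item[(b)] $\E\big[1/(1+t^2X^2)\big]\le1/t$ for $t>0$, and in particular
    $X\ne0$ almost surely;
  \item[(c)] $\Pr[|X|^p\ge u]\le4/u$ for $u>0$.
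  \end{enumerate}
\end{lemma}

\section{Main Results for Embedding into $\ell_2$}
\label{sxn:l2}

Our first result says that a diagonal stable matrix turns the $\ell_p$ norm of a
subspace into an $\ell_2$ norm with contraction independent of $n$.

\begin{theorem}[Diagonal Embedding of $\ell_p$ into $\ell_2$]
  \label{thm:diag}
  Let $D=\operatorname{diag}(X_1,\dots,X_n)$, where the $X_i\sim\D_p$ are
  independent, and let $\delta\in(0,1)$. With probability at least $1-\delta$,
  \[
    \|Ax\|_p\le\frac{30d}{\delta}\,\|DAx\|_2,\quad\forall x\in\R^d.
  \]
\end{theorem}

\noindent
To see why this holds, reveal every variable except $X_i$. Let $\tau_i$ be the
largest value, capped at $1$, that the $i$-th coordinate of $Ax$ can take while
the other coordinates of $DAx$ have Euclidean norm at most $1$. Revealing $X_i$
then gives row $i$ of $DA$ an expected leverage score of at least $\tau_i^p/5$.
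The leverage scores always sum to $d$, so $\E\sum_i\tau_i^p\le5d$. This bounds
every coordinate except those at the cap, of which there are at most $5d$ in
expectation, and Cauchy--Schwarz handles those. The proof is in
Appendix~\ref{sxn:pf-diag}.

We combine this with the standard second-moment bound for hashing with signs.
Its proof takes a few lines and is included in Appendix~\ref{sxn:pf-hash}.

\begin{lemma}[Hashing in $\ell_2$ (from \cite{MM13,NN13})]
  \label{lem:hash}
  Let $\Sigma$ be a diagonal matrix of independent uniform signs, independent of
  $S$, and let $\epsilon>0$. With probability at least
  $1-(d^2+d)/(\epsilon^2s)$,
  \[
    \big|\,\|S\Sigma Ax\|_2^2-\|Ax\|_2^2\,\big|\le\epsilon\|Ax\|_2^2,
    \quad\forall x\in\R^d.
  \]
\end{lemma}

\section{Main Results for $\ell_p$ Embedding}
\label{sxn:lp}

We can now state the main theorem, with explicit constants that do not depend
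on $p$.

\begin{theorem}[Low-distortion Embedding for $\ell_p$]
  \label{thm:main}
  Let $p\in[1,2]$, $\delta\in(0,1)$, and $s\ge12d^2/\delta$. Let $\Pi=SD$, where
  $S\in\R^{s\times n}$ is the hashing matrix and $D$ is an independent diagonal
  matrix with independent $\D_p$ entries. With probability at least $1-\delta$,
  \[
    \frac{\delta}{180d}\,\|Ax\|_p\le\|\Pi Ax\|_2\le\|\Pi Ax\|_p\le
    \Big(\frac{120\,d\log s}{\delta}\Big)^{1/p}\|Ax\|_p,
    \quad\forall x\in\R^d.
  \]
  Computing $\Pi A$ takes $\bigO(\nnz(A))$ time.
\end{theorem}

\noindent
The lower bound is Theorem~\ref{thm:diag} followed by Lemma~\ref{lem:hash}. The
upper bound is Markov's inequality for the truncated entries of $\Pi U$, with $U$
from Lemma~\ref{lem:span}. The details are in Appendix~\ref{sxn:pf-main}.

Take $\delta=0.1$. For $d\ge2$ and $s=\lceil\omega d^5\log^5d\rceil$ with a
constant $\omega\ge120$, we have $s\ge120d^2$, $\log s=\bigO(\log d)$, and
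$d=\bigO((d\log d)^{2/p})$. This recovers Theorems~2 and~4 of~\cite{MM13}.

\begin{corollary}[The Meng--Mahoney Embedding]
  For every $p\in[1,2)$ and this value of $s$, with probability at least $0.9$,
  \[
    1/\bigO((d\log d)^{2/p})\cdot\|Ax\|_p\le\|\Pi Ax\|_p\le
    \bigO((d\log d)^{1/p})\cdot\|Ax\|_p,\quad\forall x\in\R^d.
  \]
\end{corollary}

\noindent\textbf{Remark.}
The example $A=(I_d\;\;0)^T$, used in~\cite{MM13} for $p=1$, shows that
Theorem~\ref{thm:main} is nearly sharp for fixed $p<2$ and constant $\delta$. A
collision among the first $d$ rows makes $\Pi A$ rank-deficient, so
$s=\Omega(d^2)$ is necessary. Also $\|\Pi Ae_i\|_p=|X_i|$. The density of $\D_p$
is continuous and positive at $0$, and its tails are of order
$t^{-p}$~\cite{Nolan20}. Hence, with constant probability,
$\min_{i\le d}|X_i|=\bigO(1/d)$ and $\max_{i\le d}|X_i|=\Omega(d^{1/p})$. Only
the factor $(\log s)^{1/p}$ can be superfluous. For $p=1$ and $s=\Theta(d^2)$,
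the distortion is $\bigO(d^2\log d)$, compared with the upper bound
$\bigO(d^3\log^3d)$ and the lower bound of order $d^2$ in~\cite{MM13}.

\medskip
\noindent\textbf{Remark.}
The regression algorithms of~\cite{MM13} use $\Pi$ only to precondition $A$.
Theorem~\ref{thm:main} does this directly, because it also controls
$\|\Pi Ax\|_2$. If $\Pi A=QR$ is a QR decomposition, then
$\|\Pi AR^{-1}x\|_2=\|x\|_2$, and so, for constant $\delta$,
\[
  1/\bigO((d\log s)^{1/p})\cdot\|x\|_2\le\|AR^{-1}x\|_p\le\bigO(d)\cdot\|x\|_2,
  \quad\forall x\in\R^d.
\]

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:diag} (Diagonal Embedding of $\ell_p$ into $\ell_2$)}
\label{sxn:pf-diag}

Let $V$ be the range of $A$. Almost surely no $X_j$ vanishes, so $DV$ has
dimension $d$. Let $\ell_1,\dots,\ell_n$ be its leverage scores, and define
\[
  \tau_i=\max\Big\{|y_i|\;:\;y\in V,\ \ |y_i|\le1,\ \
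  \sum_{j\ne i}X_j^2y_j^2\le1\Big\}.
\]
The maximum is over a compact set. We have $\tau_i\in[0,1]$, and $\tau_i$ is
independent of $X_i$. If $y$ attains the maximum, then~\eqref{eq:lev} applied to
$w=Dy$ gives
\[
  \tau_i^2X_i^2\le\ell_i\,(1+\tau_i^2X_i^2).
\]
Divide by $1+\tau_i^2X_i^2$ and average over $X_i$ first. By
Lemma~\ref{lem:stable}(a), $\E\,\ell_i\ge\E\,\tau_i^p/5$. Summing over $i$, and
writing $H=\{i:\tau_i=1\}$, we obtain
\begin{equation}
  \label{eq:sum}
  \E\,|H|\le\E\,\|\tau\|_p^p\le5d.
\end{equation}

Now take any $y\in V$ with $\|Dy\|_2\le1$. The vector $y/\max(1,|y_i|)$ is
feasible in the definition of $\tau_i$, so $\min(|y_i|,1)\le\tau_i$. Thus
$|y_i|\le\tau_i$ for $i\notin H$, and by Cauchy--Schwarz,
\begin{equation}
  \label{eq:two}
  \|y\|_p\le\|\tau\|_p+\sum_{i\in H}|y_i|
  \le\|\tau\|_p+\Big(\sum_{i\in H}X_i^{-2}\Big)^{1/2}.
\end{equation}

The right-hand side does not involve $y$, and it remains to bound it. Put
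$T=15d/\delta\ge1$. By~\eqref{eq:sum}, $\Pr[\|\tau\|_p>T]\le5d/T$. For the second
term, let
\[
  Z=\sum_{i\in H}\frac{1}{1+T^2X_i^2}.
\]
The event $i\in H$ is independent of $X_i$, so Lemma~\ref{lem:stable}(b) gives
$\E Z\le\E|H|/T\le5d/T$. Hence $\Pr[Z>1/2]\le10d/T$. If $Z\le1/2$, then
$T^2X_i^2\ge1$ for all $i\in H$, and therefore
$\sum_{i\in H}(TX_i)^{-2}\le2Z\le1$. So with probability at least
$1-15d/T=1-\delta$, the right-hand side of~\eqref{eq:two} is at most
$2T=30d/\delta$. The theorem follows by homogeneity. \qed

\subsection{Proof of Theorem~\ref{thm:main} (Low-distortion Embedding for $\ell_p$)}
\label{sxn:pf-main}

Each nonzero entry $a_{ij}$ is multiplied by $X_i$ and added to entry $(h(i),j)$
of the output, which gives the running time. The middle inequality holds because
$p\le2$. We show that the lower bound fails with probability at most $2\delta/3$
and the upper bound with probability at most $\delta/3$.

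\paragraph{Lower bound.}
Let $\Sigma$ be an independent diagonal matrix of uniform signs. Since $\D_p$ is
symmetric, $\Pi\simeq S\Sigma D$. Condition on $D$ and apply
Lemma~\ref{lem:hash} to $DA$ with $\epsilon=3/4$; this fails with probability at
most $4d^2/s\le\delta/3$. Apply also Theorem~\ref{thm:diag} with $\delta/3$ in
place of $\delta$. When both succeed,
\[
  \|S\Sigma DAx\|_2\ge\frac12\|DAx\|_2\ge\frac{\delta}{180d}\|Ax\|_p,
  \quad\forall x\in\R^d.
\]

\paragraph{Upper bound.}
Take $U$ from Lemma~\ref{lem:span} and write $Ax=Uz$ with $\|z\|_2\le\|Ax\|_p$.
The exponent $q$ dual to $p$ is at least $2$, so H\"older's inequality in each
row gives
\[
  \|\Pi Ax\|_p\le|\Pi U|_p\,\|z\|_q\le|\Pi U|_p\,\|Ax\|_p.
\]
It suffices to show that $\Pr[\,|\Pi U|_p^p>T\,]\le\delta/3$ for
$T=120(d/\delta)\log s$. We use truncation, as in the Cauchy tail bounds
of~\cite{SW11,CDMMMW13}.

Condition on $S$, and let $Y_{bk}=|(\Pi U)_{bk}|^p$. By stability,
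$Y_{bk}\simeq\gamma_{bk}|X|^p$, where $X\sim\D_p$ and
$\gamma_{bk}=\sum_{i:h(i)=b}|u_{ik}|^p$. Lemma~\ref{lem:stable}(c) gives
\[
  \E\min(Y_{bk},T)\le\frac1s+\int_{1/s}^T\frac{4\gamma_{bk}}{u}\,du
  =\frac1s+4\gamma_{bk}\log(sT).
\]
There are fewer than $2ds$ pairs $(b,k)$, and
$\sum_{b,k}\gamma_{bk}=|U|_p^p\le2d$. Also $T\le10s\log s\le s^3$, because
$s\ge12d/\delta\ge12$. Finally, $\sum_{b,k}Y_{bk}>T$ implies
$\sum_{b,k}\min(Y_{bk},T)\ge T$. By Markov's inequality,
\[
  \Pr[\,|\Pi U|_p^p>T\,]\le\frac{2d+8d\log(sT)}{T}\le\frac{34\,d\log s}{T}
  <\frac\delta3. \tag*{\qedsymbol}
\]

\subsection{Proof of Lemma~\ref{lem:span} (Well-conditioned Spanning Set)}
\label{sxn:pf-span}

The set $K=\{x:\|Ax\|_p\le1\}$ is compact and spans $\R^d$. Choose
$v_1,\dots,v_{2d}\in K$, with repetitions allowed, to maximize the determinant of
$M=\sum_kv_kv_k^T$. Then $\det M>0$. Since $\sum_kv_k^TM^{-1}v_k=d$, we may assume
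that $v_{2d}^TM^{-1}v_{2d}\le1/2$. Put $N=M-v_{2d}v_{2d}^T$. By the rank-one
update formula for determinants,
$\det N=(1-v_{2d}^TM^{-1}v_{2d})\det M\ge\frac12\det M$. For $x\in K$, the same
formula and maximality give
\[
  (1+x^TN^{-1}x)\det N=\det(N+xx^T)\le\det M\le2\det N.
\]
Hence the numbers $z_k=v_k^TN^{-1}x$, $k<2d$, satisfy $\sum_kz_kv_k=x$ and
$\|z\|_2^2=x^TN^{-1}x\le1$. Take $U=(Av_1\;\cdots\;Av_{2d-1})$ and use
homogeneity. \qed

\subsection{Proof of Lemma~\ref{lem:stable} (Inequalities for $p$-stable Distributions)}
\label{sxn:pf-stable}

Since $1/(1+a^2)=\int_0^\infty e^{-r}\cos(ar)\,dr$, Fubini's theorem gives, for
$t\ge0$,
\[
  \varphi(t):=\E\,\frac{t^2X^2}{1+t^2X^2}
  =\int_0^\infty e^{-r}\big(1-e^{-(tr)^p}\big)\,dr.
\]
For (a), keep only $r\ge1$ to get
$\varphi(t)\ge e^{-1}(1-e^{-t^p})\ge e^{-1}(1-e^{-1})\,t^p\ge t^p/5$.
For (b), note that
$1-\varphi(t)\le\int_0^\infty e^{-(tr)^p}dr=\Gamma(1+1/p)/t\le1/t$.
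For (c), use $1-e^{-a}\le a$ to get
$\Pr[t|X|\ge1]\le2\varphi(t)\le2\,\Gamma(1+p)\,t^p\le4t^p$, and set
$t=u^{-1/p}$. \qed

\subsection{Proof of Lemma~\ref{lem:hash} (Hashing in $\ell_2$)}
\label{sxn:pf-hash}

Let $Q$, with rows $q_i^T$, be an orthonormal basis of the range of $A$, and let
$\sigma_1,\dots,\sigma_n$ be the signs. Then
\[
  \Delta:=(S\Sigma Q)^T(S\Sigma Q)-I
  =\sum_{i<j}\sigma_i\sigma_j\mathbf{1}[h(i)=h(j)]\,(q_iq_j^T+q_jq_i^T).
\]
The scalar coefficients are uncorrelated, with mean $0$ and variance $1/s$, so
\[
  \E\|\Delta\|_F^2
  =\frac2s\sum_{i<j}\big(\|q_i\|_2^2\|q_j\|_2^2+\langle q_i,q_j\rangle^2\big)
  \le\frac{\|Q\|_F^4+\|QQ^T\|_F^2}{s}=\frac{d^2+d}{s}.
\]
By Markov's inequality, $\|\Delta\|_F\le\epsilon$ with the stated probability.
On that event, $|z^T\Delta z|\le\epsilon\|z\|_2^2$ for all $z$, which is the
claim for $Ax=Qz$. \qed

\end{document}
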